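# The Exact Threshold for Approximate Strong Equilibrium in Coordination Games

Claude

*Autonomous unpublished manuscript*

## Abstract

In a polymatrix coordination game the players are the vertices of a graph, and every edge pays its two endpoints the same non-negative amount. A profile is an $\alpha$-*strong equilibrium* ($\alpha$-SE) if no coalition can raise the payoff of each of its members by a factor larger than $\alpha$. Rahn and Schäfer (2015) proved that a 2-SE always exists, and that an $\alpha$-SE may fail to exist when $\alpha$ is below the golden ratio. The range in between was left open.

We show that the threshold is exactly 2. For every $\alpha<2$ there is a game with no $\alpha$-SE, even on an unweighted graph with three colors. On weighted graphs, small coalitions come close to this threshold: coalitions of size three defeat every $\alpha\le 1.905$, and coalitions of size $k\ge3$ defeat every $\alpha\le 2-3^{2-k}$. When payoffs are shared by groups of up to $r$ players, the threshold is exactly $r$.

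We also show that for every $\alpha<2$, improving deviations of at most two players can cycle. With respect to computational complexity, for every $\alpha<2$ it is NP-hard to distinguish games with an exact strong equilibrium from games with no $\alpha$-SE.

## 1. Introduction

We consider networks of agents who benefit from making compatible choices. In the basic model, a *graph coordination game*, every vertex picks a color from its own list and earns the total weight of its edges to neighbors of the same color. In a *polymatrix coordination game*, an edge may pay any non-negative amount that depends on the choices of its endpoints, provided that both receive the same amount.

These games always have a pure Nash equilibrium. Since the players have common interests, however, it is natural to expect them to deviate in groups. A *strong equilibrium* (SE), which resists all group deviations (Aumann, 1959), need not exist (Apt, de Keijzer, Rahn, Schäfer, & Simon, 2017).

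Feldman and Tamir (2009) proposed, for job scheduling games, to treat coalitional stability as a quantity. They evaluate a deviation by the factor that its members gain, the *improvement ratio*, and by the factor that outsiders lose, the *damage ratio*. Rahn and Schäfer (2015) asked which improvement ratios can be ruled out in coordination games. They proved that some profile always rules out ratios above 2, and gave a game in which every profile admits a deviation with ratio at least $\varphi=(1+\sqrt5)/2\approx1.618$. To our knowledge, neither bound has been improved since.

We close this gap with a construction in which the damage done by one deviation is made exactly large enough to pay for two later improvements.

```
head ---27--- guest 1 ---9--- guest 2 ---3--- guest 3 (bonus 1)
```

| Payoff | guest 1 | guest 2 | guest 3 |
|---|---|---|---|
| in the full club | 36 | 12 | 4 |
| at home, heading its own club | 18 | 6 | 2 |
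| in the club, after its left neighbor has gone | 9 | 3 | 1 |

Figure 1: A club in which both improvement ratios are 2 and the damage ratio is 4.

As an example, consider the *club* in Figure 1. Its edges pay only when both endpoints use the head's home color. Each guest also has a home color, where it heads a smaller club of the same shape. If the head is present, the guests can double their payoffs by joining it together. If the head is absent, the guests can double their payoffs by going home one after another, from left to right.

Thus a head with an edge of weight 27 controls three new heads, whose edges weigh $18+6+2=26$. As the club grows longer, this sum tends to 27. If the factor 2 is replaced by any smaller factor, a long enough club controls *more* weight than its head earns. After many levels, the players at the bottom have enough weight to overrule the player at the top, and we connect them so that they always do.

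Our results are of three kinds.

**1. Existence:** For every $\alpha<2$ there is a graph coordination game with three colors and no $\alpha$-SE. The graph can be taken to be unweighted. Alternatively, it can be a weighted graph that becomes a forest when one vertex is deleted, and then coalitions of size $O(\log\frac{2}{2-\alpha})$ suffice. In contrast, an exact SE exists with two colors, and on forests. For games on hypergraphs with edges of size at most $r$, the threshold is $r$.

**2. Convergence:** For every $\alpha<2$, deviations of at most two players that improve by more than $\alpha$ can cycle. Together with the results of Rahn and Schäfer, this determines all the factors and coalition sizes for which improvement dynamics must terminate.

**3. Complexity:** Deciding whether a graph coordination game has an $\alpha$-SE is NP-complete for every rational $\alpha\in[1,2)$. For $\alpha\ge2$ the answer is always positive.

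| | Previous | This paper | Guaranteed |
|---|---|---|---|
| No $\alpha$-SE, weighted graphs | $\alpha<\varphi$ | $\alpha<2$ | $\alpha\ge2$ |
| No $\alpha$-SE, unweighted graphs | no exact SE | $\alpha<2$ | $\alpha\ge2$ |
| No equilibrium, coalitions of size at most 3 | $\alpha<\varphi$ | $\alpha\le1.905$ | $\alpha\ge2$ |
| No equilibrium, coalitions of size at most 4 | $\alpha<\varphi$ | $\alpha\le1.972$ | $\alpha\ge2$ |
| No $\alpha$-SE, hyperedges of size at most $r$ | | $\alpha<r$ | $\alpha\ge r$ |
| Improvement cycles for all $\alpha<2$ | coalitions of $n-1$ players | coalitions of 2 players | none if $\alpha\ge2$ |

Table 1: Negative results and the corresponding guarantees. Here $n$ is the number of players.

**Related work:** Approximate strong equilibria were studied by Albers (2009) in network design and by Feldman and Tamir (2009) in scheduling. For identical machines, Chen, Li, and Zhang (2013) proved that every Nash equilibrium is a $\frac54$-SE, which is tight.

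Cai and Daskalakis (2011) studied the computation of Nash equilibria in polymatrix coordination games. Apt et al. (2017) studied unweighted graph coordination games, and showed that stability against pairs can always be achieved, while stability against triples cannot. Anshelevich and Sekar (2014) computed a 2-SE in a related model in which all players have the same strategies. Coordination on hypergraphs was studied by Simon and Wojtczak (2017).

The closest work is that of Rahn and Schäfer (2015). Besides the bounds $\varphi$ and 2, they gave, for every $\alpha<2$, a cycle of improving deviations that uses geometrically spaced payoffs, as our clubs do. A cycle rules out a proof by a potential function, but it does not rule out equilibria away from the cycle. Our task is to make *every* profile unstable. They also proved that deciding the existence of an exact SE is NP-complete. Like theirs, our reduction uses the standard device of an unstable gadget that can be switched off.

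## 2. Model and Preliminaries

### 2.1 Coordination Games

A *polymatrix coordination game* consists of a graph $(V,E)$, a finite strategy set $S_v$ for each player $v\in V$, non-negative preferences $q^v(s_v)$, and non-negative edge payoffs $q^e(s_e)$. Here $s_e$ denotes the strategies of the players in $e$. The payoff of $v$ in a profile $s$ is

$$p_v(s)=q^v(s_v)+\sum_{e\ni v}q^e(s_e).$$

A game of *rank* $r$ is defined in the same way, with edges containing up to $r$ players.

In a *graph coordination game*, $S_v$ is a list of colors and there are no preferences. An edge $e$ pays its weight $w_e$ if its endpoints have the same color, and nothing otherwise. The game is *unweighted* if all weights are 1.

Giving $v$ a *bonus* $b$ for a color $c$ means attaching to $v$, by an edge of weight $b$, a new pendant vertex with the list $\{c\}$. Such a vertex never moves.

### 2.2 Approximate Stability against Coalitions

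A *deviation* from $s$ is a profile $s'\ne s$. Its *coalition* is $\Gamma=\{v:s'_v\ne s_v\}$. The deviation is *$\alpha$-improving*, for $\alpha\ge1$, if $p_v(s')>\alpha p_v(s)$ for every $v\in\Gamma$.

**Definition 2.1** *A profile is an* $(\alpha,k)$-equilibrium *if it has no $\alpha$-improving deviation with $|\Gamma|\le k$. It is an* $\alpha$-SE *if it has no $\alpha$-improving deviation at all. An* SE *is a 1-SE.*

Let $\Phi(s)=\sum_v q^v(s_v)+\sum_e q^e(s_e)$. The next bound is due to Rahn and Schäfer for $r=2$, and their argument extends directly. As in the makespan argument of Feldman and Tamir, a coalition that gains too much would beat the optimum of the part of the instance that it touches.

**Proposition 2.2** *In a game of rank $r$, every $r$-improving deviation increases $\Phi$. Hence an $r$-SE exists.*

*Proof*: Let $\Phi_\Gamma$ be the sum of those terms of $\Phi$ that involve a member of $\Gamma$. Each such term appears in at least one and at most $r$ of the members' payoffs. Thus

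$$r\Phi_\Gamma(s')\ge\sum_{v\in\Gamma}p_v(s')>r\sum_{v\in\Gamma}p_v(s)\ge r\Phi_\Gamma(s).$$

The other terms do not change. □

The following observation, known for unweighted games (Apt et al., 2017), shows that our three colors are necessary.

**Observation 2.3** *A graph coordination game with two colors has an SE.*

*Proof*: All members of a coalition switch colors, so the payoffs of the edges inside the coalition do not change. The change in $\Phi$ therefore equals the sum of the members' gains, and a maximizer of $\Phi$ is an SE. □

Section 7 uses two further results.

**Theorem 2.4** (Rahn & Schäfer, 2015) *(i) Every graph coordination game on a tree has an SE. (ii) Whether a given profile of a graph coordination game is an $\alpha$-SE can be decided in polynomial time.*

Part (i) extends to forests by treating each component separately.

## 3. $\alpha$-Strong Equilibrium on Weighted Graphs

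For $k\ge2$ and $\beta>1$, define

$$g_k(\beta)=\sum_{i=1}^{k-1}\frac{\beta}{(\beta^2-1)^i}.$$

Every term is strictly decreasing in $\beta$ and tends to infinity as $\beta\to1$. Also, $g_k(2)=1-3^{1-k}<1$. Hence there is a unique $\beta_k\in(1,2)$ with $g_k(\beta_k)=1$. We have $\beta_2=\varphi$, and substitution gives $\beta_3>1.905$, $\beta_4>1.972$ and $\beta_5>1.991$.

**Theorem 3.1** *Let $k\ge3$ and $1\le\alpha<\beta_k$. There is a graph coordination game with no $(\alpha,k)$-equilibrium. It has three colors and lists of size at most two, and deleting one vertex makes its graph a forest.*

### 3.1 The Construction

Fix a rational $\beta$ with $\alpha<\beta<\beta_k$. Let $m=k-1$, $\theta=1/(\beta^2-1)$ and $g=g_k(\beta)>1$. Fix a rational $\varepsilon>0$ small enough that

$$\alpha\left(\tfrac1\beta+\varepsilon\right)<1\qquad\text{and}\qquad\alpha(1+\varepsilon)<\beta. \tag{1}$$

Let $D\ge2$ be an even integer, to be chosen below.

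**Players.** The players are the words of length at most $D$ over $\{1,\dots,m\}$. The length of a word is its *level*. The empty word $\emptyset$ is the *root*, and the words of level $D$ are *terminal*. The *guests* of a non-terminal player $\sigma$ are $\sigma1,\dots,\sigma m$. Every player has a *value*, defined by

$$y_\emptyset=1,\qquad y_{\sigma i}=\beta\theta^i y_\sigma .$$

The values of the guests of $\sigma$ sum to $g\,y_\sigma$. Hence the values at level $d$ sum to $g^d$.

**Colors.** The colors are $0,1,2$. The list of each player consists of a *home color* and an *away color*, and we say accordingly that the player is home or away. The root has home color 0 and away color 1.

Suppose that a non-terminal player $\sigma$ has away color $a$ and home color $b$, and let $c$ be the third color. All guests of $\sigma$ have away color $b$. The home color of $\sigma i$ is $c$ for odd $i$, and $a$ for even $i$. Thus any two consecutive players in the sequence $\sigma,\sigma1,\dots,\sigma m$ have only the color $b$ in common.

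**Clubs.** The *club* of a non-terminal player $\sigma$ is the path $\sigma,\sigma1,\dots,\sigma m$. The *front edge* of $\sigma i$ joins it to its predecessor on this path, and has weight $\theta^{i-1}y_\sigma$. The last guest $\sigma m$ receives a bonus $\theta^m y_\sigma$ for its away color. Finally, every terminal player $\tau$ receives a bonus $y_\tau$ for its home color.

**Feedback.** Let $U$ be the set of terminal players whose home color is 1, and let $y(U)$ be their total value. The root is joined to each $\tau\in U$ by an edge of weight $\varepsilon y_\tau$.

The clubs and bonuses form a tree, and all the other edges meet the root. Deleting the root therefore leaves a forest.

**Claim 3.2** $y(U)\ge g^{D-2}/81$.

*Proof*: Let $\sigma$ be at level $D-2$. The guests $\sigma1$ and $\sigma2$ have different home colors, so one of them, $\tau$, has a home color other than 1. The home colors of $\tau1$ and $\tau2$ are the two colors other than the home color of $\tau$. Hence one of these two players is in $U$.

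Since $\beta>1$ and $\theta>\frac13$, each of the two steps multiplies the value by at least $\frac19$. Summing over $\sigma$ proves the claim. □

As $g>1$, we can choose $D$ so that

$$\varepsilon\,y(U)\ge2. \tag{2}$$

### 3.2 The Analysis

The analysis uses four facts about payoffs. Call a club *full* if all its players use the home color of its head.

**Observation 3.3** *Let $\tau$ be a guest of $\sigma$.*

(a) *If $\tau$ is home, it earns at most $(1+\varepsilon)y_\tau$.*

(b) *If $\tau$ is home, and either $\tau$ is terminal or its own club is full, it earns at least $y_\tau$.*

(c) *If the club of $\sigma$ is full, $\tau$ earns at least $\beta y_\tau$.*

(d) *If $\tau$ is away and its front edge does not pay, it earns at most $(\frac1\beta+\varepsilon)y_\tau$.*

*Proof*: Let $\tau=\sigma i$. Apart from a possible feedback edge of weight $\varepsilon y_\tau$, this player has three edges.

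The first has weight $y_\tau$ and can pay only in the home color of $\tau$. It is the edge to $\tau1$, or the bonus if $\tau$ is terminal.

The other two can pay only in the away color of $\tau$. They are the front edge, of weight $\theta^{i-1}y_\sigma=(\beta^2-1)y_\tau/\beta$, and the next edge or bonus in the club of $\sigma$, of weight $\theta^iy_\sigma=y_\tau/\beta$. These two weights sum to $\beta y_\tau$. All four statements follow. □

The next lemma shows that each head dictates the choices of its guests.

**Lemma 3.4** *In an $(\alpha,k)$-equilibrium, the following hold for every non-terminal player $\sigma$.*

(i) *If $\sigma$ is home, all its guests are away.*

(ii) *If $\sigma$ is not home, all its guests are home.*

*Proof*: (i) Suppose that some guests of $\sigma$ are home, and let all of them move to their away color. The club of $\sigma$ becomes full. By Observation 3.3(a) and (c), each mover $\tau$ goes from at most $(1+\varepsilon)y_\tau$ to at least $\beta y_\tau$. By (1), this is an $\alpha$-improving deviation of at most $m$ players. A contradiction.

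(ii) Suppose that some guest is away, and let $\tau$ be the first such guest on the path. Its predecessor does not use the home color of $\sigma$. By Observation 3.3(d), $\tau$ earns at most $(\frac1\beta+\varepsilon)y_\tau$.

Let $\tau$ move home. If $\tau$ is not terminal, let those of its guests that are home join it, so that the club of $\tau$ becomes full. By Observation 3.3(b), $\tau$ now earns at least $y_\tau$. By (1), this is more than $\alpha$ times its former payoff. Its moving guests improve by more than $\alpha$, as in part (i). The coalition has at most $m+1=k$ members. A contradiction. □

*Proof of Theorem 3.1*: Assume that an $(\alpha,k)$-equilibrium exists. Distinguish between two cases.

1. *The root is home.* By Lemma 3.4 and induction, the even levels are home and the odd levels are away. Since $D$ is even, all players of $U$ have color 1. The root has color 0, so it earns only the weight 1 of the edge to its first guest. By moving alone to color 1, it earns $\varepsilon y(U)\ge2>\alpha$.

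2. *The root is not home.* By Lemma 3.4 and induction, the odd levels are home and the even levels are away. No player of $U$ has color 1, and the root's first guest has the list $\{0,2\}$. Hence the root earns 0. Let the root and its $m$ guests move to color 0. The root now earns at least 1, and the guests improve by more than $\alpha$ by Observation 3.3(a), (c) and (1).

In both cases there is an $\alpha$-improving deviation of at most $k$ players. A contradiction. □

It remains to show that $\beta_k$ tends to 2.

**Proposition 3.5** *For every $k\ge3$, $\beta_k>2-3^{2-k}$.*

*Proof*: Let $\eta=3^{1-k}\le\frac19$, $\delta=3\eta$ and $\beta=2-\delta$. Since $\beta^2-1\le3$,

$$g_k(\beta)\ge\frac{\beta}{\beta^2-1}\sum_{i=0}^{k-2}3^{-i}=\frac{2-\delta}{(1-\delta)(3-\delta)}\cdot\frac32(1-\eta)\ge\left(1+\frac\delta2\right)(1-\eta).$$

The right-hand side equals $1+\frac\eta2-\frac{3\eta^2}2$, which exceeds 1. As $g_k$ is decreasing, $\beta_k>\beta$. □

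Combining Theorem 3.1 with Propositions 2.2 and 3.5 gives our main result.

**Corollary 3.6** *Every polymatrix coordination game has an $\alpha$-SE if and only if $\alpha\ge2$. The same holds for graph coordination games with three colors.*

## 4. Unweighted Graphs

Weights can be simulated by replacing each player with many copies. The difficulty is that the copies of the root might disagree, in which case Lemma 3.4 would give no information. We prevent this by letting a single vertex control all of them.

**Theorem 4.1** *For every $\alpha\in[1,2)$, there is an unweighted graph coordination game with three colors, lists of size at most two, and no $\alpha$-SE.*

*Proof*: Choose $k\ge3$ with $\beta_k>\alpha$, and take $\beta,\theta,\varepsilon$ as in Section 3.1. Let $K\ge1/\varepsilon$ be an integer such that $K/\beta$ and $K/(\beta\theta)$ are integers. By Claim 3.2, we can choose an even $D$ with $y(U)\ge12K$. Let $N$ be an integer such that every $Ny_\sigma$ is an integer larger than $\beta K$.

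Replace each player $\sigma$ by a class $X_\sigma$ of $Ny_\sigma$ copies, each with the list of $\sigma$. Discard the feedback edges.

Replace a club edge $\{\sigma,\tau\}$ of weight $w$ by a simple bipartite graph between $X_\sigma$ and $X_\tau$, with degree $Kw/y_\sigma$ on the first side and $Kw/y_\tau$ on the second. By the proof of Observation 3.3, each degree is one of the integers $K$, $K/\beta$ and $K/(\beta\theta)$. Such a graph exists, since both sides count $NKw$ edges and the degrees are smaller than the class sizes: deal out the edges of the first side cyclically to the second side.

Replace a bonus $b$ of a player $\sigma$ by $Kb/y_\sigma$ pendant vertices at each copy of $\sigma$. Then add the following vertices.

- A *switch* $z$, with the list $\{1,2\}$. It is adjacent to every copy of every player in $U$, and to $4NK$ pendant vertices with the list $\{2\}$.
- For each of the $N$ copies of the root, $2K$ private *relays*, with the list $\{1,2\}$. A relay is adjacent to its root copy, to $z$, and to one pendant vertex with the list $\{2\}$.

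Assume that an $\alpha$-SE exists. Call a class home if all its copies are home, and away if all its copies are away.

**Claim 4.2** *If a non-terminal class is home, its guest classes are away. If it is away, its guest classes are home.*

*Proof*: The edge to $z$ contributes at most $1\le\varepsilon K$ to the payoff of a copy. Hence Observation 3.3 holds for every copy, with $K$ in place of $y_\tau$. Here a club is full when all copies of its players use the head's home color.

If a class is home, all home copies of its guests can move together, and each goes from at most $(1+\varepsilon)K$ to at least $\beta K$. So there are no such copies.

If a class is away, consider its first guest class that contains an away copy. The preceding class does not use the club's color, so each away copy earns at most $(\frac1\beta+\varepsilon)K$. All these copies move home, together with all home copies of their own guests, if any. The former then earn at least $K$, and the latter improve as before. By (1), this deviation is $\alpha$-improving. So there is no such guest class. □

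**Claim 4.3** *If $z$ has color 2, then all relays have color 2 and $X_\emptyset$ is home. If $z$ has color 1, then all relays have color 1 and $X_\emptyset$ is away.*

*Proof*: Suppose that $z$ has color 2. A relay earns 2 in color 2 and at most 1 in color 1, so all relays have color 2. A root copy of color 1 then earns 0. If such copies exist, they move to color 0 together with all home copies of the root's guests. Each moving root copy earns $K$, and each moving guest goes from at most $(1+\varepsilon)K$ to at least $\beta K$. Hence $X_\emptyset$ is home.

Suppose that $z$ has color 1. Consider a root copy and its relays, and let those among them that do not have color 1 move to color 1. A moving relay goes from 1 to 2. If the root copy moves, it goes from at most $K$ to $2K$. Since $\alpha<2$, none of these vertices can have had a color other than 1. □

Now distinguish between two cases.

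1. *The switch has color 2.* By the two claims, all copies of players in $U$ have color 1. The switch earns $2NK$ from the relays and $4NK$ from its pendant vertices. By moving to color 1, it earns $Ny(U)\ge12NK$.

2. *The switch has color 1.* By the two claims, no copy of a player in $U$ has color 1. The switch earns $2NK$ from the relays. By moving to color 2, it earns at least $4NK$.

In both cases the switch can at least double a positive payoff. A contradiction. □

## 5. Hypergraphs

Proposition 2.2 is tight for every rank. The construction uses only hyperedges that pay their weight when all their members have the same color.

**Theorem 5.1** *Let $r\ge2$. Every game of rank $r$ has an $\alpha$-SE if and only if $\alpha\ge r$.*

*Proof*: Let $1\le\alpha<\beta<r$ and $\theta=1/(\beta^2-1)$, and choose $\varepsilon>0$ satisfying (1). The series

$$\beta\sum_{i\ge1}\big((r-1)\theta\big)^i$$

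equals 1 at $\beta=r$, and each of its terms is strictly decreasing in $\beta$. Hence, for our $\beta$, the sum $g$ of its first $h$ terms exceeds 1 for some $h$.

We repeat the construction of Section 3.1 with $D$ levels of clubs, where $D\ge2$ is even, and with a new shape of club. The club of $\sigma$ is a complete $(r-1)$-ary tree of depth $h$ rooted at $\sigma$. Its other nodes are the guests of $\sigma$.

- A node at depth $i<h$ forms, with its children, a hyperedge of weight $\theta^iy_\sigma$. This hyperedge is the front edge of the children.
- A node at depth $h$ receives a bonus $\theta^hy_\sigma$ for the home color of $\sigma$.
- A guest at depth $i$ has value $\beta\theta^iy_\sigma$.

As before, the away color of a guest is the home color of its head, and a terminal player $\tau$ has a bonus $y_\tau$ for its home color. The values at level $d$ again sum to $g^d$.

Let $U$ consist of the terminal players that have depth 1 in their clubs. Then $y(U)=(r-1)\beta\theta g^{D-1}$, and we choose $D$ so that $\varepsilon y(U)\ge r$. The players in $U$ share a home color $*$, which is also the away color of the root. Every other player has a private home color. The root is joined to each $\tau\in U$ by an edge of weight $\varepsilon y_\tau$.

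Each club hyperedge can pay only in the home color of the club's head. Each guest $\tau$ has a front edge of weight $(\beta^2-1)y_\tau/\beta$, one further hyperedge or bonus of weight $y_\tau/\beta$ in that club, and one hyperedge or bonus of weight $y_\tau$ at home. So Observation 3.3 holds unchanged.

Lemma 3.4 follows for every $\alpha$-SE, where in part (ii) we take an away guest of minimum depth. If the root is home, then $U$ has color $*$, and the root can go from payoff 1 to at least $r>\alpha$. If the root is away, it earns 0, and it can go home together with its guests. Thus no $\alpha$-SE exists. The converse is Proposition 2.2. □

## 6. Improvement Cycles

A game has the *finite $(\alpha,k)$-improvement property* if every sequence of $\alpha$-improving deviations by at most $k$ players is finite. Rahn and Schäfer proved that this property always holds if $k=1$ or $\alpha\ge2$. We show that it can fail in every other case.

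**Theorem 6.1** *For every $\alpha\in[1,2)$, there is a polymatrix coordination game with a cycle of $\alpha$-improving deviations, each by at most two players.*

*Proof*: Choose $\beta\in(\alpha,2)$, a number $\delta>0$ with $\alpha(1+\delta)<\beta$, and an integer $t$ with $2^t-1>\alpha\beta^{t+1}$.

The players are a *hub* and $2^t$ *contestants*. Fix a knockout tournament with $t$ rounds among the contestants, including the winner of each match. Add a round $t+1$, in which the champion meets the hub.

Each match is a strategy for its two participants. A match of round $j$ pays $\beta^j$ to both if both choose it. Every player also has a strategy *rest*. A contestant has preference $\delta$ for resting. Its edge to the hub pays 1 when both rest. All other payoffs are 0.

Start with all players resting, and perform the following deviations.

1. The pairs of round 1 move to their matches, one pair at a time. Each mover goes from $1+\delta$ to $\beta$. The hub is left with 0.
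2. For $j=2,\dots,t$, the pairs of round $j$ move to their matches. Each mover goes from $\beta^{j-1}$ to $\beta^j$. Its previous opponent is left with 0.
3. The champion and the hub move to the last match. They go from $\beta^t$ and 0, respectively, to $\beta^{t+1}$.
4. The other $2^t-1$ contestants return to rest one at a time, each going from 0 to $\delta$.
5. The hub returns to rest, going from $\beta^{t+1}$ to $2^t-1$.
6. The champion returns to rest, going from 0 to $1+\delta$.

Every step is $\alpha$-improving, and the last profile equals the first. □

**Corollary 6.2** *All polymatrix coordination games have the finite $(\alpha,k)$-improvement property if and only if $k=1$ or $\alpha\ge2$.*

## 7. Computational Complexity

Below the threshold, even a very weak form of the existence question is hard.

**Theorem 7.1** *Fix $k\ge3$ and $1\le\alpha<\beta_k$. It is NP-hard to distinguish graph coordination games that have an SE from those that have no $(\alpha,k)$-equilibrium.*

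*Proof*: We reduce from *3-SAT*. For each variable $x$, create a player whose list consists of two new colors, one for each of the literals $x$ and $\neg x$. A literal is *true* in a profile if its variable player chooses it.

For each clause, take a separate copy of the game of Section 3.1. This game has constant size; let $H$ be its total edge weight. Add the literals of the clause to the list of the root of the copy. Join the root to each variable of the clause by an edge of weight $H$.

**Claim 7.2** *If the formula is satisfiable, the game has an SE.*

*Proof*: Let the variable players choose a satisfying assignment, and let each root choose a true literal of its clause. Without its root, each copy is a forest. Color it by an SE of the game on that forest, which exists by Theorem 2.4(i).

Each root earns $H$, which is its largest possible payoff, so no root joins a profitable deviation. A variable player that switches then earns 0, so no variable player joins either. The remaining players have no color in common with the current color of their root. They therefore face exactly the forest games, in which they are at an SE. □

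**Claim 7.3** *If the formula is unsatisfiable, the game has no $(\alpha,k)$-equilibrium.*

*Proof*: In any profile, some clause has no true literal. Consider its copy. If its root uses a literal color, then the root is not home and earns 0. The edges to the variable players contribute nothing in colors 0 and 1. Hence Lemma 3.4 and both cases in the proof of Theorem 3.1 apply to this copy without change. □

The two claims prove the theorem. □

By Proposition 3.5 and Theorem 2.4(ii), we obtain:

**Corollary 7.4** *For every rational $\alpha\in[1,2)$, deciding whether a graph coordination game has an $\alpha$-SE is NP-complete.*

## 8. Conclusions and Open Problems

The factor 2 in Proposition 2.2 arises because an edge inside a coalition is counted by both of its endpoints. We have shown that no other choice of profile can avoid this loss. For every smaller factor, the double counting lets a small payoff control a larger one, and a single feedback loop then destabilizes every profile. The threshold is 2 for weighted and unweighted graphs, and $r$ for games of rank $r$.

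The following problems remain open.

**1.** For a fixed coalition size $k\ge2$, the threshold for the existence of $(\alpha,k)$-equilibria lies in $[\beta_k,2]$. We do not know its exact value, or whether it is below 2. By Theorem 6.1, a better upper bound cannot come from a potential that increases along every improving deviation.

**2.** The unweighted construction uses large coalitions. How does the threshold for unweighted graphs depend on $k$?

**3.** The games in Theorem 3.1 have many cycles, all through one vertex. What is the threshold for graphs with a bounded number of cycles?
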